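# A short proof of exact post-selection inference for the lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lee, Sun, Sun and Taylor that a truncated Gaussian distribution function is an exact pivot after selection and can be inverted to give exact confidence intervals. We express the pivot through two integrals, over the two half-lines that leave the observed response. Varying the response in this formula shows that the pivot is uniform. Varying the mean shows that the confidence limits exist and are unique. The argument applies to every selection event of positive probability, and we specialize it to the lasso.

## 1. Introduction

Regression coefficients are often reported only for variables that were chosen by looking at the response. The usual intervals can then fail, because the noise that brought a variable into the model also displaces its estimate. Lee, Sun, Sun and Taylor (2016), henceforth LSST, showed how to restore exact coverage when the variables are chosen by the lasso.

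In their setting, $y\sim N(\mu,\sigma^2I_n)$ with $\sigma^2>0$ known, and $X$ is a fixed matrix with columns $x_1,\dots,x_p$. Each set $M$ of linearly independent columns has its own target,
$$\beta^M=(X_M^TX_M)^{-1}X_M^T\mu .$$
If $\hat M$ denotes the selected set, the goal is an interval $[L,U]$ with
$$\mathbb P\big(\beta^M_j\in[L,U]\mid \hat M=M\big)=1-\alpha. \tag{1.1}$$

The main result of LSST is a pivot for a Gaussian vector conditioned on a polyhedron or a union of polyhedra (their Theorems 5.2 and 5.3). Inverting it gives (1.1) (their Theorem 6.1). We derive all three theorems from one formula.

## 2. Outline of the argument

The coefficient $\beta_j^M$ has the form $\eta^T\mu$. Draw the line through $y$ in the direction $\eta$, and keep the points at which the same model would be selected. Let $W^-$ and $W^+$ be the Gaussian weights of the retained points behind and ahead of $y$, relative to the density at $y$. The pivot is
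$$\frac{W^-}{W^-+W^+}.$$

It is uniform because, under any density, the fraction of a line's mass lying behind the sampled point is uniform. It can be inverted because raising the hypothesized value of $\eta^T\mu$ drives $W^+$ from $0$ to $\infty$ and $W^-$ from $\infty$ to $0$.

Section 4.1 makes this precise and contains the whole probabilistic argument. Sections 3 and 4.2 serve only to identify the retained points with the explicit intervals of LSST. Section 5 states the result for the lasso.

### 2.1. Related work

The pivot is due to LSST and was developed concurrently by Tibshirani, Taylor, Lockhart and Tibshirani (2016). Fithian, Sun and Taylor (2014) treat arbitrary selection events through the conditional theory of exponential families. Kivaranovic and Leeb (2021) give a compact account for the lasso, with a supplementary lemma showing that the confidence limits are well defined.

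The shortest complete proof that we know combines these sources and has five steps:

1. Split off a nuisance statistic $z$ and show that it is independent of $\eta^Ty$.
2. Find the regular conditional law of $\eta^Ty$ given the selection event and $z$.
3. Apply the probability integral transform and average over $z$.
4. Deduce monotonicity in the mean from the monotone likelihood ratio property.
5. Show separately that the levels $\alpha/2$ and $1-\alpha/2$ are attained.

This route remains in current use; see, for example, Nishino et al. (2026, Appendix C).

Our proof of coverage uses no independence, no conditioning on null events and no stochastic ordering theorem. Steps 1–3 become one application of Fubini's theorem. Steps 4 and 5 become an inspection of the sign of an exponent, and the nondegeneracy they require follows from uniformity itself. The conditional law in step 2 is recovered afterwards as a corollary.

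The ingredients are classical. Lemma 4.1 is one coordinate of the transformation of Rosenblatt (1952), and thus a form of the probability integral transform. Monotonicity of exponential families is standard (Lehmann and Romano, 2005, Chapter 3). Restriction to a line appears in LSST and is central to Liu, Markovic and Tibshirani (2018) and Le Duy and Takeuchi (2021). Section 3 condenses arguments of LSST and Tibshirani (2013), and Section 4.2 is the calculation in Lemma 5.1 of LSST. Our contribution is the proof in Section 4.1, which reads every required property from formula (4.1).

## 3. The lasso and its selection event

Fix $\lambda>0$. The lasso minimizes $\frac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1$. We use two standard facts of convex optimization (Tibshirani, 2013, Section 2.1). First, minimizers exist and share the same fit $X\beta$. Second, $\beta$ is a minimizer exactly when $g=X^T(y-X\beta)/\lambda$ satisfies
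$$|g_k|\le1\quad\text{and}\quad g_k\beta_k=|\beta_k|\qquad\text{for all }k. \tag{3.1}$$
The optimal $g$ is therefore a function of $y$. As in LSST, put $\hat M=\{k:|g_k|=1\}$ and $\hat s=g_{\hat M}$.

Also as in LSST, assume that the columns are in general position: no $\pm x_k$ is an affine combination of at most $n$ other columns, whatever signs those columns are given. Consequently, if $X_I$ has independent columns and $k\notin I$, then
$$x_k=X_Ia\quad\Longrightarrow\quad a^Ts\ne\pm1\ \text{ for all }s\in\{-1,1\}^I. \tag{3.2}$$
Indeed, $a^Ts=\epsilon\in\{-1,1\}$ would make $\epsilon x_k=\sum_i(\epsilon a_is_i)(s_ix_i)$ such a combination.

In particular, $X_{\hat M}$ has independent columns. Otherwise, take a maximal independent $I\subset\hat M$ and $k\in\hat M\setminus I$. Then $x_k=X_Ia$ gives $a^Tg_I=g_k=\pm1$, contradicting (3.2).

Now fix $M$ with independent columns. For $s\in\{-1,1\}^M$, define the affine functions of $y$
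$$w=(X_M^TX_M)^{-1}(X_M^Ty-\lambda s),\qquad u=X_{-M}^T(y-X_Mw)/\lambda,$$
where $-M$ is the complement of $M$. Write the inequalities $-\mathbf 1\le u\le\mathbf 1$ and $\operatorname{diag}(s)w\ge0$ together as $A_sy\le b_s$. These are the constraints in Proposition 4.2 of LSST.

**Lemma 3.1.** *The event $\{\hat M=M,\hat s=s\}$ equals $\{\operatorname{diag}(s)w\ge0,\ \|u\|_\infty<1\}$. It differs from $\{A_sy\le b_s\}$ by a Lebesgue null set.*

*Proof.* If $(\hat M,\hat s)=(M,s)$, then a minimizer vanishes off $M$ by (3.1), and $g_M=s$ forces $\beta_M=w$. Hence $g_{-M}=u$, and the inequalities follow. Conversely, suppose the inequalities hold. The vector equal to $w$ on $M$ and zero elsewhere has $g_M=s$ and $g_{-M}=u$, so it satisfies (3.1) and selects $(M,s)$.

Finally, if $x_k$ is outside the span of $X_M$, then $u_k$ is a nonconstant affine function of $y$. If $x_k=X_Ma$, then $u_k=a^Ts\ne\pm1$ by (3.2). In both cases $\{|u_k|=1\}$ is null. ∎

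Each $w_i$ is also a nonconstant affine function of $y$. So $\hat M$ is almost surely the support of the lasso solution, and either definition of the selected model may be used below.

## 4. General conditioning sets

In this section $y\sim N(\mu,\Sigma)$, where $\Sigma$ may be singular. Fix $\eta$ with $v=\eta^T\Sigma\eta>0$, and put
$$\theta=\eta^T\mu,\qquad c=\Sigma\eta/v,\qquad z=y-c\,\eta^Ty .$$
Let $F^S_{\tau,v}$ be the distribution function of $N(\tau,v)$ truncated to $S$:
$$F^S_{\tau,v}(x)=\frac{\int_{S\cap(-\infty,x]}e^{-(t-\tau)^2/(2v)}\,dt}{\int_Se^{-(t-\tau)^2/(2v)}\,dt},$$
with the convention $0/0=0$.

### 4.1. Conditioning on an arbitrary set

Let $E\subset\mathbb R^n$ be a Borel set with $\mathbb P(y\in E)>0$. The statistic for a hypothesized value $\tau$ of $\theta$ is
$$F_\tau(y)=F^{S(z)}_{\tau,v}(\eta^Ty),\qquad S(z)=\{t:z+tc\in E\}.$$
Substitute $t=\eta^Ty+r$, so that $z+tc=y+rc$, and cancel the factor that does not involve $r$. This gives
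$$F_\tau(y)=\frac{W^-_\tau}{W^-_\tau+W^+_\tau},\qquad W^-_\tau=\int_{-\infty}^0h_\tau(r)\,dr,\qquad W^+_\tau=\int_0^\infty h_\tau(r)\,dr, \tag{4.1}$$
where
$$h_\tau(r)=\mathbf 1_E(y+rc)\,\exp\Big\{\frac{r(\tau-\eta^Ty)}{v}-\frac{r^2}{2v}\Big\}.$$
Both integrals are finite for every $\tau$. The next lemma explains why such a ratio is uniform.

**Lemma 4.1.** *If $\xi$ has density $f$ on $\mathbb R^n$ and $d\ne0$, then*
$$R(\xi)=\frac{\int_{-\infty}^0f(\xi+rd)\,dr}{\int_{-\infty}^\infty f(\xi+rd)\,dr}\sim\operatorname{Unif}(0,1).$$

*Proof.* Fix $q\in(0,1)$. For $\xi_0\perp d$, let $H(t)=\int_{-\infty}^tf(\xi_0+rd)\,dr$ and $m=H(\infty)$, which is finite for almost every $\xi_0$. If $0<m<\infty$, then $R(\xi_0+td)=H(t)/m$. Since $H$ rises continuously from $0$ to $m$, the set where $R\le q$ is a half-line $t\le t_q$ with $H(t_q)=qm$. Thus $\{R\le q\}$ carries mass $qm$ on this line, as it trivially does when $m=0$. Integrating over $\xi_0$ gives $\mathbb P(R\le q)=q$. ∎

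**Theorem 4.2.** *Conditionally on $y\in E$:*

*(a) $F_\theta(y)\sim\operatorname{Unif}(0,1)$.*

*(b) Almost surely, $\tau\mapsto F_\tau(y)$ is a continuous, strictly decreasing bijection from $\mathbb R$ onto $(0,1)$.*

*Hence, for $\alpha\in(0,1)$, the equations $F_L(y)=1-\alpha/2$ and $F_U(y)=\alpha/2$ almost surely have unique solutions, and*
$$\mathbb P(L\le\theta\le U\mid y\in E)=1-\alpha.$$

*Proof.* (a) Write $y=\mu+\Sigma^{1/2}\xi$, where $\xi$ has the standard normal density $\varphi$. Given $y\in E$, the density of $\xi$ is
$$f(\xi)=\varphi(\xi)\,\mathbf 1_E(\mu+\Sigma^{1/2}\xi)/\mathbb P(y\in E).$$
Take $d=\Sigma^{1/2}\eta/v$. Then $\Sigma^{1/2}d=c$, $\|d\|^2=1/v$ and $d^T\xi=(\eta^Ty-\theta)/v$. Expanding $\|\xi+rd\|^2$ gives
$$f(\xi+rd)=\frac{\varphi(\xi)}{\mathbb P(y\in E)}\,h_\theta(r).$$
By (4.1), $F_\theta(y)=R(\xi)$, which is uniform by Lemma 4.1.

(b) By (a), almost surely $0<F_\theta(y)<1$. So the set $\{r:y+rc\in E\}$ has positive measure on each side of $0$. On this set, as $\tau$ runs through $\mathbb R$, $h_\tau(r)$ increases strictly from $0$ to $\infty$ if $r>0$, and decreases strictly from $\infty$ to $0$ if $r<0$. By monotone and dominated convergence, $W^+_\tau$ and $W^-_\tau$ respectively do the same, and are continuous. Now (4.1) gives (b).

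By (b), the event $\{L\le\theta\le U\}$ is $\{\alpha/2\le F_\theta(y)\le1-\alpha/2\}$. By (a), its conditional probability is $1-\alpha$. ∎

Theorem 5.2 of LSST also specifies the law of $\eta^Ty$ given $z$. We do not need this for coverage, but it follows because $E$ was arbitrary.

**Corollary 4.3.** *Given $y\in E$ and $z$, the distribution function of $\eta^Ty$ is almost surely $G=F^{S(z)}_{\theta,v}$.*

*Proof.* Since $\eta^Tc=1$, $z$ is constant on lines parallel to $c$. So for a Borel set $B$, replacing $E$ by $E\cap\{z\in B\}$ does not change $F_\theta$ on that set. Theorem 4.2(a), applied to each such set of positive probability, shows that given $y\in E$ the pivot is uniform and independent of $z$. For each $x$,
$$\{F_\theta(y)<G(x)\}\subset\{\eta^Ty\le x\}\subset\{F_\theta(y)\le G(x)\},$$
and both outer events have probability $G(x)$ given $y\in E$ and $z$. ∎

### 4.2. Polyhedra and their unions

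It remains to compute $S(z)$. For $E=\{Ay\le b\}$, the condition $z+tc\in E$ says that $t\,(Ac)_i\le b_i-(Az)_i$ for every row $i$. Sort the rows by the sign of $(Ac)_i$, and put
$$\mathcal V^-=\max_{(Ac)_i<0}\frac{b_i-(Az)_i}{(Ac)_i},\qquad \mathcal V^+=\min_{(Ac)_i>0}\frac{b_i-(Az)_i}{(Ac)_i},\qquad \mathcal V^0=\min_{(Ac)_i=0}\{b_i-(Az)_i\},$$
with $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. Then $S(z)=[\mathcal V^-,\mathcal V^+]$ if $\mathcal V^0\ge0$, and $S(z)$ is empty otherwise. An interval with $\mathcal V^->\mathcal V^+$ is understood to be empty.

When $y\in E$, the set $S(z)$ contains $\eta^Ty$, so it equals $[\mathcal V^-,\mathcal V^+]$. Theorem 4.2(a) and Corollary 4.3 are then the two assertions of Theorem 5.2 of LSST.

For $E=\bigcup_s\{A_sy\le b_s\}$, we obtain
$$S(z)=\bigcup_{s:\ \mathcal V^0_s(z)\ge0}\big[\mathcal V_s^-(z),\mathcal V_s^+(z)\big], \tag{4.2}$$
and Theorem 4.2(a) is their Theorem 5.3. The condition $\mathcal V_s^0\ge0$ appears in their Lemma 5.1 but is not displayed in their unions. Section 6 shows that it must be understood there.

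## 5. Post-selection intervals for the lasso

We return to $y\sim N(\mu,\sigma^2I_n)$ and the assumptions of Section 3. The following is Theorem 6.1 of LSST, including the existence of the endpoints.

**Theorem 5.1.** *Let $\mathbb P(\hat M=M)>0$, $j\in M$ and $\alpha\in(0,1)$. Put $\eta=X_M(X_M^TX_M)^{-1}e_j$ and $v=\sigma^2\|\eta\|^2$. Let $S(z)$ be the set (4.2) formed from the polyhedra of Section 3. Almost surely on $\{\hat M=M\}$, there are unique $L$ and $U$ with*
$$F^{S(z)}_{L,v}(\eta^Ty)=1-\frac\alpha2,\qquad F^{S(z)}_{U,v}(\eta^Ty)=\frac\alpha2,$$
*and they satisfy*
$$\mathbb P\big(\beta_j^M\in[L,U]\mid\hat M=M\big)=1-\alpha.$$
*The same holds conditionally on any event $\{\hat M=M,\hat s=s\}$ of positive probability, with $S(z)=[\mathcal V_s^-(z),\mathcal V_s^+(z)]$.*

*Proof.* We have $\eta^T\mu=\beta_j^M$. By Lemma 3.1, the two conditioning events agree up to null sets with $\bigcup_s\{A_sy\le b_s\}$ and $\{A_sy\le b_s\}$. Apply Theorem 4.2 to these sets. ∎

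## 6. An example

This example shows why (4.2) must omit sign patterns with $\mathcal V_s^0<0$. Take $\lambda=\sigma=1$, $x_1=(1,0)^T$, $x_2=(1/2,1)^T$ and $M=\{1\}$. Then $\eta^Ty=y_1$, and the two polyhedra are
$$\{sy_1\ge1,\ |y_2+s/2|\le1\},\qquad s=\pm1.$$
Ignoring $\mathcal V^0_s$ would give the truncation set $(-\infty,-1]\cup[1,\infty)$ for every $y_2$. On $\{\hat s=-1\}$, the resulting statistic at the true value $\theta=\mu_1$ is at most
$$\frac{\Phi(-1-\theta)}{\Phi(-1-\theta)+\Phi(\theta-1)},$$
where $\Phi$ is the standard normal distribution function. Fix $\theta$ so large that this is below $\alpha/2$, and let $\mu_2\to\infty$. Then $\mathbb P(\hat s=-1\mid\hat M=M)\to1$, so the coverage of the resulting interval tends to zero. With the set (4.2), it is exactly $1-\alpha$.

## 7. Conclusion

Uniformity of the truncated Gaussian pivot, existence and uniqueness of its confidence limits, and exact coverage all follow from formula (4.1). The selection rule enters only through the indicator $\mathbf 1_E$. For any other rule, such as the elastic net, the only remaining task is to find the points of one line at which the same model is selected.

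## References

Fithian, W., Sun, D. L. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.

Kivaranovic, D. and Leeb, H. (2021). On the length of post-model-selection confidence intervals conditional on polyhedral constraints. *J. Amer. Statist. Assoc.* **116** 845–857. arXiv:1803.01665.

Le Duy, V. N. and Takeuchi, I. (2021). Parametric programming approach for more powerful and general lasso selective inference. *Proc. AISTATS*. arXiv:2004.09749.

Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. *Ann. Statist.* **44** 907–927. arXiv:1311.6238.

Lehmann, E. L. and Romano, J. P. (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer, New York.

Liu, K., Markovic, J. and Tibshirani, R. (2018). More powerful post-selection inference, with application to the lasso. arXiv:1801.09037.

Nishino, S., Shiraishi, T., Katsuoka, T. and Takeuchi, I. (2026). Post-ADC inference: Valid inference after active data collection. arXiv:2605.11511.

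Rosenblatt, M. (1952). Remarks on a multivariate transformation. *Ann. Math. Statist.* **23** 470–472.

Tibshirani, R. J. (2013). The lasso problem and uniqueness. *Electron. J. Stat.* **7** 1456–1490. arXiv:1206.0313.

Tibshirani, R. J., Taylor, J., Lockhart, R. and Tibshirani, R. (2016). Exact post-selection inference for sequential regression procedures. *J. Amer. Statist. Assoc.* **111** 600–620. arXiv:1401.3889.
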